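\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{defin}[lemma]{Definition}
\newtheorem{coro}[lemma]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tig}{T_{\rm ig}}
\newcommand{\mcj}{m_{\rm CJ}}
\newcommand{\mfr}{m_{\rm fr}}
\allowdisplaybreaks

\begin{document}

\title[Shock and detonation profiles]{Shock and detonation profiles of arbitrary strength for multicomponent gases with complex chemistry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35C07, 35Q35, 76L05, 80A25, 80A32, 34C37}
\keywords{Reacting gas mixtures, shock layer, detonation, Maxwell--Stefan diffusion, entropy, topological degree}

\begin{abstract}
We study plane travelling waves of the compressible Navier--Stokes--Fourier--Maxwell--Stefan equations for a mixture of ideal gases. The chemistry is any network of reversible mass-action reactions without boundary equilibria. Pressure diffusion and the Soret and Dufour effects are included, and no coefficient is supposed small. If the equilibrium equation of state satisfies Weyl's conditions, we prove that every Lax shock has a smooth profile. This extends Gilbarg's existence theorem to reacting mixtures. For a fresh gas below an ignition temperature, we prove that detonation profiles exist at all large speeds. In the classical Hugoniot configuration, strong detonations persist down to a critical speed, at which there is a weak detonation, a Chapman--Jouguet detonation, or a quenched wave. An explicit condition on the heat release excludes the last possibility.
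\end{abstract}

\maketitle

\section{Plane waves in a reacting gas mixture}

Let $N\geq2$ ideal gases ${\rm A}_1,\ldots,{\rm A}_N$ with molar masses $M_1,\ldots,M_N$ flow along the $x$-axis. The balances of partial mass, momentum and energy are
\begin{align}
\label{mass}\partial_t(\varrho Y_k)+\partial_x(\varrho uY_k+J_k)&=r_k\,,\qquad k=1,\ldots,N\,,\\
\label{mom}\partial_t(\varrho u)+\partial_x(\varrho u^2+p-\nu\,\partial_xu)&=0\,,\\
\label{ener}\partial_t\big(\varrho(e+\tfrac12u^2)\big)+\partial_x\big(\varrho u(e+\tfrac12u^2)+(p-\nu\,\partial_xu)\,u+Q\big)&=0\,.
\end{align}
Here $\varrho$ is the density, $u$ the velocity and $\nu$ the longitudinal viscosity. The local state is given by the specific volume $v=1/\varrho$, the temperature $T$ and the mass fractions $Y$. It ranges over
\[
\mathcal S:=\,]0,\infty[^2\times\Delta\,,\qquad \Delta:=\{Y\in\R^N:\ Y_k\geq0,\ \textstyle\sum_kY_k=1\}\,.
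\]
We write $Y>0$ if all components are positive. Smoothness on $\mathcal S$ is understood up to the boundary of $\Delta$.

The gas constant is set to one. With $n:=\sum_kY_k/M_k$, given functions $e_k(T)$ and constants $s_k^0$, we put
\[
p_k=\frac{Y_kT}{M_kv}\,,\quad h_k=e_k+\frac{T}{M_k}\,,\quad s_k=s_k^0+\int_1^T\frac{e_k'(\tau)}{\tau}\,d\tau-\frac1{M_k}\ln\frac{Y_k}{M_kv}\,,\quad \mu_k=h_k-Ts_k\,.
\]
The pressure, energy, entropy and heat capacity of the mixture are $p=nT/v$, $e=\sum_kY_ke_k$, $s=\sum_kY_ks_k$ and $c_v=\sum_kY_ke_k'$. They satisfy
\begin{equation}\label{gibbs}
T\,ds=de+p\,dv-\mu\cdot dY\,,\qquad Ts=e+nT-\mu\cdot Y\,,\qquad d\frac{\mu_k}{T}=h_k\,d\frac1T+\frac{d\ln p_k}{M_k}\,.
\end{equation}
As a function of $(v,e,Y)$, the entropy has the negative definite Hessian
\begin{equation}\label{hess}
d^2s=-c_v\Big(\frac{dT}{T}\Big)^2-\sum_k\frac{Y_k}{M_k}\Big(\frac{dY_k}{Y_k}-\frac{dv}{v}\Big)^2\,.
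\end{equation}

The fluxes have the form given by the kinetic theory of gases \cite{GioBook}. We require $\sum_kJ_k=0$ and
\begin{align}
\label{MS}\sum_{l\neq k}f_{kl}\,(Y_kJ_l-Y_lJ_k)&=\frac vT\,(\partial_xp_k-Y_k\,\partial_xp)+Y_k\chi_k\,\frac{\partial_xT}{T}\,,\\
\label{heat}Q&=-\lambda\,\partial_xT+(h+T\chi)\cdot J\,.
\end{align}
Here $f_{kl}=f_{lk}$ are the Maxwell--Stefan friction coefficients and $\lambda$ is the heat conductivity. The thermal diffusion ratios $\chi_k$ satisfy $\chi\cdot Y=0$.

The chemistry consists of finitely many reversible reactions. The $i$-th reaction is described by vectors $\alpha^i,\beta^i\in\R^N$ with $\sum_k\alpha_k^i=\sum_k\beta_k^i$. The numbers $\alpha^i_k/M_k$ and $\beta^i_k/M_k$ are its stoichiometric coefficients, which are nonnegative integers. The law of mass action reads
\begin{equation}\label{rates}
r=\sum_iK_i(v,T,Y)\,\big(\exp(\alpha^i\cdot\mu/T)-\exp(\beta^i\cdot\mu/T)\big)\,(\beta^i-\alpha^i)\,,\qquad K_i\geq0\,.
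\end{equation}
Each exponential is a monomial in $Y$ times a smooth positive function of $(v,T)$. With $\mathcal R:={\rm span}\{\beta^i-\alpha^i\}$ we have
\begin{equation}\label{rprop}
r\in\mathcal R\,,\qquad r_k\geq0\ \text{ if }Y_k=0\,,\qquad \mu\cdot r\leq0\ \text{ if }Y>0\,.
\end{equation}
Inert mixtures correspond to $\mathcal R=\{0\}$.

\medskip
\paragraph{\textbf{The travelling-wave problem.}} We fix an upstream state $(v_-,T_-,Y^-)\in\mathcal S$, with pressure $p_-$, energy $e_-$ and entropy $s_-$. In the frame of a travelling wave, the mass flux $m=\varrho u>0$ is constant. The speed of the wave relative to the upstream gas is $mv_-$.

A \emph{profile} is a smooth nonconstant stationary solution of \eqref{mass}--\eqref{ener} on $\R$ which tends to the upstream state at $-\infty$ and to some state $(v_+,T_+,Y^+)$ at $+\infty$, with derivatives tending to zero. We define
\[
\pi_m(v):=p_--m^2(v-v_-)\,,\qquad \varepsilon_m(v):=e_--p_-(v-v_-)+\frac{m^2}2(v-v_-)^2\,,
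\]
and $\mathcal C:=\Delta\cap(Y^-+\mathcal R)$. The downstream state must satisfy $r=0$ and
\begin{equation}\label{RH}
p=\pi_m(v)\,,\qquad e=\varepsilon_m(v)\,,\qquad Y\in\mathcal C\,.
\end{equation}
Any solution of \eqref{RH} is called a \emph{Rankine--Hugoniot state}, or RH state.

\medskip
\paragraph{\textbf{Chemical equilibrium.}} Suppose that $\mathcal C$ contains a point $Y>0$, and put $e_{\min}:=\min_{Y\in\mathcal C}\sum_kY_ke_k(0+)$. For given $v>0$ and $e>e_{\min}$, the entropy is strictly concave in $Y\in\mathcal C$. It tends to $-\infty$ as $T\to0$, and it has infinite inward slope where some $Y_k$ vanishes. It therefore has a unique maximiser $\bar Y(v,e)>0$, the \emph{equilibrium}, which is characterised by $\mu\perp\mathcal R$. By \eqref{hess} it depends smoothly on $(v,e)$.

We denote the equilibrium entropy, temperature and pressure by $\bar s,\bar T,\bar p$. The function $\bar s$ is concave and $\bar T\,d\bar s=de+\bar p\,dv$. Let $\hat e(v,s)$ be the inverse of $\bar s(v,\cdot)$, and $\hat p:=-\partial_v\hat e$. \emph{Weyl's conditions} are
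\begin{equation}\label{W}
\partial_s\hat p>0\,,\qquad\partial_v^2\hat p>0\,.\tag{W}
\end{equation}
An equilibrium is \emph{supersonic}, \emph{sonic} or \emph{subsonic} if $m^2+\partial_v\hat p$ is positive, zero or negative, respectively. An arbitrary state is \emph{frozen-supersonic} if $m^2>(1+n/c_v)\,p/v$. For the upstream state we write this condition as $m>\mfr$.

\section{The structure problem and mathematical analysis}

For a single viscous and heat-conducting fluid, Gilbarg \cite{Gil} proved that under the conditions of Weyl \cite{Weyl} every shock has a profile. Without convexity this can fail \cite{Pego}. Gilbarg's proof takes place in a phase plane. For a mixture the phase space has dimension $N+1+\dim\mathcal R$, and in the presence of reactions both end states are in general saddles. Shock layers in mixtures have long been computed, see for instance \cite{She}. For hyperbolic systems with relaxation, profiles of small amplitude are constructed in \cite{YZ,DY}.

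The corresponding question for detonations goes back to Friedrichs, see \cite{CF}. For one irreversible reaction, Gardner \cite{Gar} used the Conley index to obtain strong detonations, and under further conditions weak ones, in explicit ranges of the transport coefficients. The one-step model was studied further by Wagner \cite{Wag} and by Hesaaraki and Razani \cite{HR}. In the limit of small viscosity, conductivity and diffusion, profiles are obtained by singular perturbation in \cite{GS1,Wil}. Gasser and Szmolyan \cite{GS2} treat certain multistep schemes in the same limit. The survey \cite{Zum} notes that outside of this regime profiles must in general be found numerically.

Complex chemistry is better understood for isobaric flames. There the method of Berestycki, Nicolaenko and Scheurer \cite{BNS} applies, namely a degree argument on bounded intervals of growing length. Heinze \cite{Hei} used it for exothermic networks without cycles. Giovangigli \cite{GioFlame} treated reversible networks with full multicomponent transport, by means of estimates derived from the entropy production. The isobaric model has no momentum balance and does not describe shocks or detonations.

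To our knowledge, no existence theorem for strong shocks or for detonations was available with a general network and transport coefficients of arbitrary size. The aim of this paper is to prove such theorems. Uniqueness and stability are not addressed, and irreversible reactions are not covered.

Several tools are borrowed. The entropy flux serves as a Lyapunov function in the works of Germain \cite{Ger}, Godunov \cite{God} and Conley and Smoller \cite{CS}. Mock \cite{Mock} applied degree theory to the resulting connection problem. The truncation of the line is taken from \cite{BNS}, and the use of the entropy production for a priori bounds from \cite{GioFlame}. We also separate the total density from the variables in which the entropy is dualised, as is done for the time-dependent equations in \cite[Ch.~8]{GioBook} and \cite{Dru}.

Our argument shoots from the unstable manifold of the upstream state to the set on which the heat and diffusion fluxes vanish. Compactness comes from bounds on $T$ and $v$ that do not depend on the reaction rates. It then remains to show that no solution reaches this set at the volume $v_-$. For shocks, this follows from the maximality of the entropy at equilibrium. For detonations, it follows from an estimate that is uniform as $m\to\infty$.

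\section{Main results}

Throughout the paper we make the following assumptions.
\begin{enumerate}[({A}1)]
\item The functions $e_k$ are smooth, and $0<\underline c\leq e_k'\leq\overline c$.
\item The coefficients $\nu,\lambda,f_{kl}>0$ and $\chi_k$ are smooth on $\mathcal S$. The functions $\lambda/\nu$ and $\nu f_{kl}$ lie between two positive constants, and $\chi$ is bounded.
\item The $K_i\geq0$ are smooth on $\mathcal S$. There is $\Tig\geq0$ such that $K_i>0$ if and only if $T>\Tig$.
\item The set $\mathcal C$ contains a point $Y>0$. If $T>\Tig$ and $Y\in\mathcal C$ has a vanishing component, then $r(v,T,Y)\neq0$.
\end{enumerate}
Assumption (A2) says that the Prandtl and Schmidt numbers do not degenerate. It holds for constant coefficients, and whenever $\nu$, $\lambda$ and $1/f_{kl}$ are functions of $Y$ times a common power of $T$, with $\chi=\chi(Y)$.

Assumption (A4) excludes boundary equilibria. It holds, for example, if every element occurs in $Y^-$, the atoms are among the species, and each molecule can be split into atoms by successive dissociations. Third bodies are then absorbed in $K_i$. By \eqref{rates} and (A4), a state with $T>\Tig$ and $Y\in\mathcal C$ satisfies $r=0$ exactly if it is an equilibrium.

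We also assume that, for each $m$, the equilibrium RH states are isolated. This is automatic if \eqref{W} holds or if the $e_k$ are analytic, see Appendix \ref{app}.

\begin{theo}[Shocks]\label{shock}
Let $\Tig=0$, and let the upstream state be an equilibrium which is supersonic for the mass flux $m$. Then there is a profile with $Y>0$ which connects it to an equilibrium RH state with $s_+>s_-$.

If \eqref{W} holds, there is exactly one equilibrium RH state other than the upstream state. It is subsonic, it has $v_+<v_-$, and the profile converges exponentially at both ends. Thus every Lax shock has a profile.
\end{theo}

For detonations we use an ignition temperature $\Tig>T_-$, as is customary. The composition $Y^-\in\Delta$ need not be positive, so products and radicals may be absent from the fresh gas.

\begin{theo}[Fast detonations]\label{fast}
Let $T_-<\Tig$. There is $m_1$ such that for every $m\geq m_1$ there is a profile with $Y>0$ which connects the fresh gas to an equilibrium RH state with $v_+<v_-$ and $T_+>\Tig$.
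\end{theo}

No convexity is needed here. To follow the waves to lower speeds, we use the classical Hugoniot configuration. The next lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{geom}
Assume \eqref{W} and $\bar p(v_-,e_-)>p_-$. There is $\mcj\geq0$ such that for $m>\mcj$ there are exactly two equilibrium RH states, a subsonic one (\emph{strong}) and a supersonic one (\emph{weak}). Their volumes $v_s(m)<v_w(m)<v_-$ are continuous in $m$. If $\mcj>0$, then for $m=\mcj$ there is exactly one equilibrium RH state (\emph{Chapman--Jouguet}), and it is sonic.
\end{lemma}

The network may contain endothermic steps, and these can cool the gas until the cut-off stops the reactions. A \emph{quenched wave} is a nonconstant stationary solution which stays in a compact subset of $\mathcal S$, tends to the fresh state at $-\infty$, and satisfies $\limsup_{x\to+\infty}T\leq\Tig$.

\begin{theo}[The critical speed]\label{crit}
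In the situation of Lemma \ref{geom}, assume that $T_-<\Tig$, that $\mcj>\mfr$, and that the strong states have temperature above $\Tig$. Then there is $m_*\in[\mcj,\infty[$ with the following properties.
\begin{enumerate}[(i)]
\item For every $m>m_*$ there is a profile ending at the strong state. It converges exponentially at both ends.
\item For $m=m_*$ there is either a quenched wave, or a profile which ends at the weak state if $m_*>\mcj$ and at the Chapman--Jouguet state if $m_*=\mcj$.
\item Suppose that for $m=m_*$ every RH state with $T\leq\Tig$ and $s>s_-$ is frozen-supersonic and has a neighbourhood in $\mathcal S$ on which
\begin{equation}\label{exo}
\eta\cdot r\geq c\,|r|\quad\text{for some }c>0\,,\qquad \eta_k:=\frac{p^2}{M_k\,n\,(m^2-p/v)}-e_k\,.
\end{equation}
Then the second alternative in (ii) holds.
\end{enumerate}
\end{theo}

Condition \eqref{exo} says that the reactions heat the flow near the ignition temperature. The theorem does not decide whether $m_*=\mcj$. This is expected to depend on the coefficients, since weak detonations occur already for one reaction \cite{Gar}.

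In the proofs, case (S) refers to the hypotheses of Theorem \ref{shock}, and case (D) to $T_-<\Tig$, $m>\mfr$.

\section{Transformation to a gradient-like system}

\subsection{Change of variables}

We introduce $j:=J/m$ and the mass flux fractions $Z:=Y+j$. Since $u=mv$, the stationary equations with the given upstream state become
\[
\nu m\,\partial_xv=p-\pi_m(v)\,,\qquad Q=m\,(\varepsilon_m(v)-e)\,,\qquad m\,\partial_xZ=r\,.
\]
We change the independent variable so that the new derivative is $'=(\nu/m)\,\partial_x$, and we call the new variable $x$ again. Put $a:=\lambda/\nu$, $b_{kl}:=\nu f_{kl}$ for $k\ne l$, and $b_{kk}:=1$. Then \eqref{MS} reads $Y_k'/M_k-Y_kn'=G_k$, where
\[
G_k:=\sum_lb_{kl}\,(Y_kj_l-Y_lj_k)-Y_k\Big(\frac1{M_k}-n\Big)\Big(\frac{T'}T-\frac{v'}v\Big)-Y_k\chi_k\frac{T'}T\,,\qquad\sum_kG_k=0\,.
\]
Solving for $Y'$ under the constraint $\sum_kY_k'=0$, we obtain for $U=(v,T,Y,Z)$ the system
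\begin{align}
\label{ov}m^2v'&=p-\pi_m(v)\,,\\
\label{oT}a\,T'&=e-\varepsilon_m(v)+(h+T\chi)\cdot j\,,\\
\label{oY}Y_k'&=M_k\Big(G_k-Y_k\,\frac{M\cdot G}{M\cdot Y}\Big)=-\sigma_kj_k+\gamma_kY_k\,,\\
\label{oZ}m^2Z'&=\nu\,r\,.
\end{align}
Here $\sigma_k:=M_k\sum_lb_{kl}Y_l>0$, and $\gamma_k$ is a linear form in $(v',T',j)$ with smooth coefficients. Conversely, a solution on $\R$ for which $(v,T,Y)$ stays in a compact subset of $\mathcal S$ gives a smooth stationary solution of \eqref{mass}--\eqref{ener} on $\R$.

We need an open phase space. We extend the coefficients smoothly to a neighbourhood $\mathcal U$ of $\mathcal S$ in $]0,\infty[^2\times\{\sum_kY_k=1\}$ on which $\nu$, $a$, $\sigma_k$ and $M\cdot Y$ remain positive. The rates are extended by evaluating $r$ at the composition with components $\max\{Y_k,0\}/\sum_l\max\{Y_l,0\}$. Then $r_k\geq0$ whenever $Y_k\leq0$, and \eqref{ov}--\eqref{oZ} is locally Lipschitz on
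\[
\mathcal X:=\mathcal U\times(Y^-+\mathcal R)\,.
\]
We identify RH states with points of $\mathcal X$ by setting $Z=Y$. The upstream state becomes a rest point $U_-$. Identifying $\{j:\sum_kj_k=0\}$ with $\R^{N-1}$, we define
\[
F_m(U):=(Z-Y,\ \varepsilon_m(v)-e)\in\R^N\,,\qquad\Psi_m(U):=(v-v_-,\ F_m(U))\in\R^{N+1}\,.
\]
Thus $F_m=0$ means $J=0$ and $Q=0$.

\begin{defin}
Let $U$ be a nonconstant solution of \eqref{ov}--\eqref{oZ} with $U(-\infty)=U_-$. It is a \emph{wave} if it is defined on $\R$ and stays in a compact subset of $\mathcal S\times(Y^-+\mathcal R)$. It is a \emph{truncated wave} if it is defined on an interval $]-\infty,L]$, with values in $\mathcal X$, and
\[
F_m(U(L))=0\,,\qquad v(L)\leq v_-\,.
\]
\end{defin}

\subsection{Positivity and the entropy flux}

\begin{lemma}\label{pos}
Along a wave or a truncated wave, for each $k$, either $Y_k>0$ everywhere, or $Y_k$, $Z_k$ and $r_k$ vanish identically.
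\end{lemma}

\begin{proof}
We write \eqref{oY} as
\begin{equation}\label{lin}
Y_k'=(\sigma_k+\gamma_k)\,Y_k-\sigma_kZ_k\,.
\end{equation}
We first show that $Y_k\geq0$ on a truncated wave. Otherwise, let $]x_0,x_1[$ be a maximal interval on which $Y_k<0$. There $Z_k$ is nondecreasing. If $x_0=-\infty$, then $Z_k(x_0)=Y_k^-\geq0$. If $x_0$ is finite, then $Y_k(x_0)=0$ and $Y_k'(x_0)\leq0$, so again $Z_k(x_0)\geq0$. Hence $Z_k\geq0$ on the interval, and \eqref{lin} gives $Y_k(x_1)<0$. This forces $x_1=L$ and contradicts $Z(L)=Y(L)$.

Now suppose that $Y_k(x_0)=0$ at some point of a wave or truncated wave. Then $Z_k(x_0)=0$, by \eqref{lin} at an interior minimum and by the end condition if $x_0=L$. On compact intervals, \eqref{rprop} gives $Z_k'\geq-CY_k$. Thus $Z_k(x)\geq-C\int_{x_0}^xY_k$ for $x>x_0$, and $Z_k(x)\leq C\int_x^{x_0}Y_k$ for $x<x_0$. Inserting this in \eqref{lin} yields $0\leq Y_k(x)\leq C\,|\int_{x_0}^xY_k|$. By Gronwall's lemma $Y_k\equiv0$. Then $Z_k\equiv0$ by \eqref{lin}, and $r_k\equiv0$ by \eqref{oZ}.
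\end{proof}

From now on, sums along a solution run over the species that are present. The inequality $\mu\cdot r\leq0$ remains valid. Indeed, give each absent species a small mass fraction $\delta$. Its rate is then $O(\delta)$, so its contribution $O(\delta\ln\delta)$ disappears as $\delta\to0$.

The entropy flux per unit mass flux is
\begin{equation}\label{Phi}
\Phi:=s+\frac{\varepsilon_m(v)-e-\mu\cdot j}{T}=n+\frac{\varepsilon_m(v)-\mu\cdot Z}{T}\,.
\end{equation}
For fixed $v$ and $Z$ it is, up to an affine term, the Legendre transform of $-s$ in the entropic variables $(\mu_k-\mu_N)/T$ and $-1/T$ (cf.\ \cite[Sec.~4]{Dru}). Since $\varepsilon_m'=-\pi_m$, the Gibbs relation in \eqref{gibbs} gives
\begin{equation}\label{dPhi}
d\Phi=\frac{p-\pi_m}{T}\,dv+(\varepsilon_m-e)\,d\frac1T-j\cdot d\frac\mu T-\frac\mu T\cdot dZ\,.
\end{equation}

\begin{lemma}\label{ent}
Along waves, truncated waves, and all solutions with $Y>0$, we have
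\begin{gather}
\label{diss}\Phi'\geq c_0\Big(\frac{m^2v'^2}{T}+\frac{T'^2}{T^2}+\sum_k\frac{j_k^2}{Y_k}\Big)+\frac{\nu\,|\mu\cdot r|}{m^2T}\,,\\
\label{gap}|\Phi-s|\leq C_0\,(1+|\ln T|+|\ln v|)\,\sqrt{\Phi'}\,.
\end{gather}
The constants $c_0,C_0>0$ are independent of $m$ and of the rates. For waves and truncated waves, $\Phi(-\infty)=s_-$.
\end{lemma}

\begin{proof}
We insert in \eqref{dPhi} the equations \eqref{ov}, \eqref{oT}, \eqref{oZ} and the last identity in \eqref{gibbs}. This gives
\[
\Phi'=\frac{m^2v'^2}{T}+a\,\frac{T'^2}{T^2}-\sum_kj_k\Big(\frac{(\ln p_k)'}{M_k}+\chi_k\frac{T'}T\Big)-\frac{\nu\,\mu\cdot r}{m^2T}\,.
\]
By \eqref{MS} and $\sum_kj_k=0$, the third term, including its sign, equals
\begin{equation}\label{coer}
\frac12\sum_{k,l}b_{kl}Y_kY_l\Big(\frac{j_k}{Y_k}-\frac{j_l}{Y_l}\Big)^2\geq\big(\min_{k,l}b_{kl}\big)\sum_k\frac{j_k^2}{Y_k}\,.
\end{equation}
This proves \eqref{diss}. Next, \eqref{oT} gives
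\[
\Phi-s=-a\,\frac{T'}T+\sum_k(\chi_k+s_k)\,j_k\,.
\]
We have $|s_k|\leq C(1+|\ln T|+|\ln v|+|\ln Y_k|)$, and $\sqrt{Y_k}\,|\ln Y_k|$ is bounded. So \eqref{gap} follows from \eqref{diss}.

In case (S), $\Phi$ is continuous at $U_-$. In case (D), $Z=Y^-$ near $-\infty$. The second formula in \eqref{Phi} then contains only those $\mu_k$ for which $Y_k^->0$, and it converges to $s_-$.
\end{proof}

If $v'$, $T'$ and $j$ vanish on an interval, then $Y'=0$ and $Z=Y$ there. Consequently, a solution along which $\Phi$ is constant on an interval is itself constant, and it is an RH state with $r=0$.

\begin{lemma}\label{omega}
Along a wave, $\Phi$ and $s$ tend to a common finite limit $\Phi_\infty>s_-$ as $x\to+\infty$. All $\omega$-limit points are RH states with $r=0$. The wave is either quenched or converges to an equilibrium RH state with $T>\Tig$. In the latter case it is a profile with $Y>0$.
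\end{lemma}

\begin{proof}
By \eqref{gap} we have $(\Phi-s)^2\leq C\Phi'$. If $\Phi$ exceeded $\sup s$ at some point, it would blow up at a finite $x$. So $\Phi$ increases to a finite limit, which exceeds $s_-$ by the preceding remark.

It follows that $v'$, $T'$, $j$ and $\Phi-s$ are square integrable. Since $v'$, $T'$, $j$ and $s$ are uniformly continuous, we get $v',T',j\to0$ and $s\to\Phi_\infty$. The $\omega$-limit set is invariant, so it consists of RH states with $r=0$. If one of them has $T>\Tig$, it is an equilibrium and is isolated in this set. The set is connected, so the wave converges to that point. Positivity follows from Lemma \ref{pos}.
\end{proof}

\subsection{The unstable manifold of the upstream state}

On the interval $\{v>0:\pi_m(v)>0,\ \varepsilon_m(v)>e_{\min}\}$, which contains $]0,v_-]$, we define
\[
\phi_m(v):=\bar s(v,\varepsilon_m(v))\,,\qquad g_m(v):=\hat p(v,\phi_m(v))-\pi_m(v)=\bar T\,\phi_m'(v)\,.
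\]
The zeros of $g_m$ are the volumes of the equilibrium RH states. At a zero we have $g_m'=m^2+\partial_v\hat p$.

\begin{lemma}\label{spec}
\begin{enumerate}[(a)]
\item A non-sonic equilibrium RH state $U_0$ with $T>\Tig$ is a hyperbolic rest point. If it is supersonic, then $D\Psi_m(U_0)$ maps its unstable subspace isomorphically onto $\R^{N+1}$.
\item At a frozen-supersonic RH state, the linearisation of \eqref{ov}--\eqref{oY} with $Z$ held fixed has only eigenvalues with positive real part.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $A$ be the Jacobian of the vector field at $U_0$, and let $\Pi$ be the orthogonal projection onto $\mathcal R$. Near $U_0$, \eqref{rates} gives $|r|\leq C|\Pi\mu|$ and $-\mu\cdot r\geq c|\Pi\mu|^2$. Moreover, \eqref{MS} and \eqref{coer} give $|j|\leq C(|v'|+|T'|+|Y'|)$. Hence, near $U_0$,
\begin{equation}\label{loc}
|p-\pi_m|+|F_m|+|\Pi\mu|\leq C\,|U'|\,,\qquad\Phi'\geq c\,|U'|^2\,.
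\end{equation}
A vector in $\ker A$ is therefore annihilated by the differentials of $p-\pi_m$, $F_m$ and $\Pi\mu$. By \eqref{hess}, the equations $F_m=0$, $\Pi\mu=0$ define transversally a curve parametrised by $v$. On this curve $p-\pi_m=g_m(v)$, and $g_m'(v_0)\neq0$. Thus $A$ is injective.

By \eqref{dPhi}, $U_0$ is a critical point of $\Phi$. Let $B$ be its Hessian. Expanding the second inequality in \eqref{loc} gives $B(\zeta,A\zeta)\geq c|A\zeta|^2>0$ for $\zeta\neq0$. So $B(\zeta,\zeta)$ increases strictly along all nonzero solutions of $\zeta'=A\zeta$. As in the classical inertia theorem, it follows that $A$ is hyperbolic, that $B>0$ on the unstable subspace $E^u$, and that $B<0$ on the stable subspace $E^s$.

On the level set of the submersion $\Psi_m$ through $U_0$, the function $\Phi$ is the entropy at fixed $(v,e)$. By \eqref{hess}, $B<0$ on $\ker D\Psi_m$. Hence $D\Psi_m$ is injective on $E^u$.

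Now consider the manifold $\{Z=\bar Y(v,\varepsilon_m(v))\}$, which has dimension $N+1$. The first formula in \eqref{Phi} is the tangent plane of the concave function $s(v,\cdot,\cdot)$ at $(e,Y)$, evaluated at $(\varepsilon_m(v),Z)$. So $\Phi\geq\phi_m(v)$ on this manifold, with equality at $U_0$. If $U_0$ is supersonic, $\phi_m$ has a local minimum at $v_0$. Then $B\geq0$ on a subspace of dimension $N+1$. This subspace meets $E^s$ trivially, and so $\dim E^u\geq N+1$.

(b) With $Z$ fixed, the face of $\Delta$ spanned by the species present in the given state is invariant. On it we have the system of an inert mixture, possibly with one species. The proof of (a) applies with $\mathcal R=\{0\}$, for which the value of $\Tig$ is irrelevant, and with $g_m'=m^2-(1+n/c_v)\,p/v>0$. It shows that all directions tangent to the face are unstable. For an absent species, \eqref{lin} linearises to $Y_k'=\sigma_kY_k$. The linearisation is thus block triangular, and the remaining eigenvalues are the numbers $\sigma_k>0$.
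\end{proof}

Let $I=\{m\}$ in case (S), and let $I$ be any compact interval in $]\mfr,\infty[$ in case (D). In case (S), $\Psi_m$ is a chart of the local unstable manifold of $U_-$. In case (D), $r=0$ near $U_-$, so the slice $\{Z=Y^-\}$ is locally invariant. On it $\Psi_m$ is a chart and $U_-$ is a source, uniformly for $m\in I$.

In both cases we obtain, for a small $\delta>0$, a continuous map $\iota:I\times\mathbb S^N\to\mathcal X$ with
\begin{equation}\label{iota}
\Psi_m(\iota(m,\xi))=\delta\,\xi\,,
\end{equation}
such that the solution through $\iota(m,\xi)$ is nonconstant and tends to $U_-$ at $-\infty$. In case (D), a wave stays in the slice until $T$ reaches $\Tig$. So every wave with $m\in I$ meets the sphere $\iota(m,\mathbb S^N)$.

\section{Maximum estimates for the temperature and the density}

For a truncated wave, the end condition gives
\begin{equation}\label{end}
s_-\leq\Phi\leq\Phi(L)=s(L)\leq\phi_m(v(L))\leq\bar s(v_-,\varepsilon_m(0))\,.
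\end{equation}
We shall repeatedly use the following observation. Let $s_-\leq\Phi\leq S$, and let $f$ be a locally Lipschitz function with $f(-\infty)\leq f_0$. Then
\begin{equation}\label{princ}
f'\leq C\,\Phi'\ \text{ on }\{f>f_0\}\qquad\Longrightarrow\qquad f\leq f_0+C\,(S-s_-)\,.
\end{equation}

\begin{prop}\label{bounds}
For every $S$, there is a compact subset of $\mathcal S\times(Y^-+\mathcal R)$ which contains all waves and truncated waves with $m\in I$ and $\Phi\leq S$. The upper bound for $v$ and the lower bound for $T$ can be chosen uniformly for all $m\geq1$.
\end{prop}

\begin{proof}
\emph{Upper bound for $v$.} With $v^\sharp:=v_-+p_-/m^2$, equation \eqref{ov} reads $v'=v-v^\sharp+p/m^2$. If $v$ reached $v^\sharp$, it would increase from there on, and it would be unbounded on a half-line. This is impossible for both kinds of waves. Hence $v<v^\sharp$ and $\varepsilon_m(v)\leq\varepsilon_m(0)$.

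\emph{Upper bound for $T$.} For $T\geq1$ we have $|h|\leq CT$ and $e\geq\underline c\,T-C$. Dividing \eqref{oT} by $T$ and using \eqref{diss}, we find
\begin{equation}\label{hot}
\underline c-\frac{C+\varepsilon_m(v)}{T}\leq C\sqrt{\Phi'}\qquad\text{where }T\geq1\,,
\end{equation}
with $C$ independent of $m$. Thus $\Phi'\geq c>0$ wherever $T$ exceeds a fixed number. There $|T'|/T\leq C\sqrt{\Phi'}\leq C\Phi'$, and \eqref{princ} bounds $\ln T$ from above.

\emph{Lower bound for $T$.} Put $\Lambda:=|\ln T|+|\ln v|$. For $T\leq1$ and $v<v^\sharp$, the formula for the entropy gives $s\leq C-c\Lambda$. Since $\Phi\geq s_-$, \eqref{gap} yields
\[
c\,\Lambda-C\leq\Phi-s\leq C_0\,(1+\Lambda)\sqrt{\Phi'}\,.
\]
Thus $\Phi'\geq c>0$ wherever $T$ lies below a fixed positive number. We apply \eqref{princ} to $-\ln T$. The constants involve $m$ only through an upper bound for $v^\sharp$.

\emph{The remaining bounds.} Since $T$ is bounded below, $p>\pi_m(0)$ for small $v$. There $v'>0$, so $v$ is bounded below. Now $(v,T,Y)$ lies in a compact set, and $|Z'|\leq C$. Where $|Z|>2$ we have $|j|\geq1$, hence $\Phi'\geq c_0$. So \eqref{princ} bounds $|Z|$.
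\end{proof}

\begin{coro}\label{comp}
Let $U_\ell$ be waves, or truncated waves with $L_\ell\to\infty$, with mass fluxes $m_\ell\to m$ in $I$. Suppose that $U_\ell(0)\in\iota(m_\ell,\mathbb S^N)$ and $\Phi_\ell\leq S_\ell\to S$. Then a subsequence converges locally uniformly to a wave with mass flux $m$ and $\Phi_\infty\leq S$.
\end{coro}

\begin{proof}
Proposition \ref{bounds} gives a subsequence converging to a solution on $\R$ with values in a compact subset of $\mathcal S\times(Y^-+\mathcal R)$. The limit passes through $\iota(m,\mathbb S^N)$, so it is a wave.

In the first formula of \eqref{Phi}, only the terms $\mu_kj_k$ of species that are absent in the limit require attention. For these, $j_k/\sqrt{Y_k}$ is bounded in $L^2$ by \eqref{diss}, while $\sqrt{Y_k}\,\mu_k\to0$ locally uniformly. Hence $\Phi_\ell\to\Phi$ in $L^2_{\rm loc}$, and $\Phi\leq S$.
\end{proof}

The next estimate shows that a very fast wave cannot ignite the gas with a bounded production of entropy.

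\begin{prop}\label{large}
Let $T_-<\Tig$ and $S\in\R$. If $m$ is sufficiently large, there is no wave with $\Phi\leq S$, and no truncated wave with $\Phi\leq S$ and $v(L)=v_-$.
\end{prop}

\begin{proof}
Suppose that $U$ is such a solution. All constants below are independent of $U$ and of the large number $m$. With $w:=m(v-v_-)$ we have
\begin{equation}\label{w}
w'=w+\frac{p-p_-}m\,,\qquad\varepsilon_m=e_--\frac{p_-w}{m}+\frac{w^2}2\,,\qquad\Phi'\geq c_0\,\frac{w'^2}{T}\,.
\end{equation}

\emph{Step 1: uniform bounds.} Consider the maximal interval starting at $-\infty$ on which $v>v_-/2$ and $T<m$. There $p\leq Cm$, so $|w|\leq|w'|+C_1$, and $\varepsilon_m\leq C+CT\Phi'$. Now \eqref{hot} gives
\[
\underline c-C/T\leq C\Phi'+C\sqrt{\Phi'}\qquad\text{where }T\geq1\,.
\]
As in Proposition \ref{bounds}, we conclude that $T\leq C$ on the interval. Where $|w|>C_1+1$, we have $|w'|\leq w'^2\leq C\Phi'$. By \eqref{princ}, $|w|\leq C$, and so $v\geq v_--C/m$. For large $m$ the interval is therefore the whole domain of $U$.

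By Proposition \ref{bounds}, $(v,T,Y)$ now lies in a fixed compact set. We integrate the first equation in \eqref{w} backwards, from $w(L)=0$ or from $+\infty$. Together with \eqref{oZ}, this gives
\begin{equation}\label{small}
|w|\leq\frac Cm\,,\qquad|v-v_-|+|\varepsilon_m-e_-|+|Z'|\leq\frac C{m^2}\,.
\end{equation}

\emph{Step 2: the gas ignites.} Suppose that $T\leq\Tig$ throughout, so that $Z\equiv Y^-$. For a truncated wave this gives $U(L)=U_-$, which is impossible for a nonconstant solution. For a wave, an $\omega$-limit point is an RH state with $Y=Y^-$. At this point
\[
m\,|w|=|p-p_-|\leq C\,(|v-v_-|+|\varepsilon_m-e_-|)\leq C\,|w|/m\,.
\]
Hence it equals $U_-$, contrary to $\Phi_\infty>s_-$.

So there is a first point $x_0$ with $T=\Tig$, and $Z(x_0)=Y^-$. We use the second formula in \eqref{Phi} and the inequalities $Y_k-Y_k^--Y_k^-\ln(Y_k/Y_k^-)\geq0$. They show that $\Phi(x_0)$ does not increase if $Y$ is replaced by $Y^-$. With \eqref{small} we get
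\begin{equation}\label{jump}
\Phi(x_0)\geq s_-+\int_{T_-}^{\Tig}c_v(\tau,Y^-)\Big(\frac1\tau-\frac1{\Tig}\Big)\,d\tau-\frac C{m^2}\geq s_-+c_1\,,\qquad c_1>0\,.
\end{equation}

\emph{Step 3: contradiction.} If the solution ends at $L\leq x_0+m$, put $y:=L$. Otherwise, choose $y\in[x_0,x_0+m]$ with $\Phi'(y)\leq(S-s_-)/m$. By the end condition, or by Lemma \ref{ent} and \eqref{oT}, we have
\[
|j|+|e-\varepsilon_m|+|\Phi-s|\leq Cm^{-1/2}\qquad\text{at }y\,.
\]
Moreover $|Z(y)-Y^-|\leq C/m$ by \eqref{small}. Thus $(v,e,Y)(y)$ is within $Cm^{-1/2}$ of $(v_-,e_-,Y^-)$. The entropy is continuous on $\mathcal S$, so $\Phi(y)\to s_-$ as $m\to\infty$. Since $\Phi(y)\geq\Phi(x_0)$, this contradicts \eqref{jump}.
\end{proof}

\section{Proof of the existence theorems}

\subsection{General method}

Let $\mathcal O$ be the set of those $(m,L,\xi)\in I\times[0,\infty[\,\times\,\mathbb S^N$ for which the solution with $U(0)=\iota(m,\xi)$ exists in $\mathcal X$ up to $x=L$. This set is relatively open, and the maps
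\[
H(m,L,\xi):=F_m(U(L))\in\R^N\,,\qquad V(m,L,\xi):=v(L)
\]
are continuous on it.

The points with $H=0$ and $V\leq v_-$ give truncated waves. By \eqref{end} and Proposition \ref{bounds}, these all stay in one compact subset of $\mathcal X$. A limit of such solutions thus exists up to the limit of the end points. Hence, for each $L_0$,
\begin{equation}\label{proper}
\{H=0,\ V\leq v_-,\ L\leq L_0\}\quad\text{is a compact subset of }\mathcal O\,.
\end{equation}
We call a triple $(m,L,b)$ with $b\leq v_-$ \emph{admissible} if $H(m,L,\cdot)$ has no zero with $V=b$. By \eqref{proper}, the Brouwer degree
\[
d(m,L,b):=\deg\big(H(m,L,\cdot),\ \{\xi:(m,L,\xi)\in\mathcal O,\ V<b\},\ 0\big)
\]
is then defined. It is constant along continuous paths of admissible triples.

By \eqref{iota}, the triple $(m,0,v_-)$ is admissible, and the map $H(m,0,\cdot)$ is $\delta$ times the projection of an open hemisphere onto the unit ball. Therefore
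\begin{equation}\label{one}
d(m,0,v_-)=\pm1\,.
\end{equation}

\subsection{Proof of Theorem \ref{shock}}

Suppose that a truncated wave has $v(L)=v_-$. Then $e(L)=e_-$ and $Z(L)=Y(L)\in\mathcal C$, and $s(L)\geq s_-$ by \eqref{end}. But $Y^-$ is the unique maximiser of the entropy at this volume and energy. So $U(L)=U_-$, which is impossible.

All triples $(m,L,v_-)$ are therefore admissible, and $d(m,L,v_-)=\pm1$ by \eqref{one}. For every $L\geq0$ we obtain a truncated wave with $U(0)\in\iota(m,\mathbb S^N)$. Corollary \ref{comp} provides a wave. Since $\Tig=0$, it is not quenched, and Lemma \ref{omega} gives the first assertion.

Under \eqref{W}, the statements on the downstream state are proved in Appendix \ref{app}. The exponential convergence follows from Lemma \ref{spec}(a). \qed

\subsection{Proof of Theorem \ref{fast}}

Let $S_0$ be the larger of the numbers
\[
\bar s(v_-+p_-,\,e_-)\qquad\text{and}\qquad\sup\{s(v,T,Y):\ v\leq v_-+p_-,\ T\leq\Tig,\ Y\in\Delta\}\,.
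\]
Choose $m_1>\max\{1,\mfr\}$ such that Proposition \ref{large} holds with $S=S_0$ for all $m\geq m_1$.

Let $m\geq m_1$. By \eqref{end}, a truncated wave with $v(L)=v_-$ would satisfy $\Phi\leq S_0$, so there is none. Hence
\begin{equation}\label{degfast}
d(m,L,v_-)=\pm1\qquad\text{for all }L\geq0\,,
\end{equation}
and Corollary \ref{comp} gives a wave. By Proposition \ref{large} it has $\Phi_\infty>S_0$.

Its $\omega$-limit points have $s>S_0$ and $v\leq v_-+p_-/m^2$. By the choice of $S_0$ they satisfy $T>\Tig$. They also satisfy $v<v_-$, because $\varepsilon_m\leq e_-$ on $[v_-,v_-+p_-/m^2]$. Lemma \ref{omega} completes the proof. \qed

\subsection{Proof of Theorem \ref{crit}, (i) and (ii)}

Let $U_s(m)$ and $U_w(m)$ be the strong and weak states, and put $S(m):=\phi_m(v_s(m))$. By Appendix \ref{app}, $\phi_m$ increases on $]0,v_s]$, decreases on $[v_s,v_w]$, and increases on $[v_w,v_-]$, strictly in each case.

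We call a wave with $m>\mcj$ \emph{exceptional} if $\Phi_\infty\leq S(m)$ and it does not converge to $U_s(m)$. By Lemma \ref{omega}, an exceptional wave is quenched or converges to $U_w(m)$. For $m\geq m_1$, both cases would give $\Phi_\infty\leq S_0$, contrary to Proposition \ref{large}. The set $E$ of mass fluxes of exceptional waves is thus bounded. We define
\[
m_*:=\sup\,(E\cup\{\mcj\})\,.
\]

\emph{Proof of (i).} Let $m_0>m_*$, $m_2:=\max\{m_0,m_1\}$ and $I:=[m_0,m_2]$. We claim that for all sufficiently large $L$ the triples
\[
(m_2,L,b)\ \text{ with }v_w(m_2)\leq b\leq v_-\,,\qquad\text{and}\qquad(m,L,v_w(m))\ \text{ with }m\in I
\]
are admissible.

If this failed for the first family along a sequence $L\to\infty$, then \eqref{end} and Corollary \ref{comp} would give a wave with mass flux $m_2$ and $\Phi_\infty\leq\phi_{m_2}(v_-)\leq S_0$. This is excluded by Proposition \ref{large}. If it failed for the second family, we would get a wave with some $m\in I$ and $\Phi_\infty\leq\phi_m(v_w(m))<S(m)$. That wave would be exceptional, although $m>m_*$. The claim follows.

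By \eqref{degfast} and homotopy invariance, $d(m_0,L,v_w(m_0))=\pm1$ for all large $L$. The corresponding truncated waves have $v(L)<v_w(m_0)$, and so $\Phi\leq S(m_0)$ by \eqref{end}. Corollary \ref{comp} gives a wave with $\Phi_\infty\leq S(m_0)$. It is not exceptional, so it converges to $U_s(m_0)$. The convergence is exponential at both ends by Lemma \ref{spec}.

\emph{Proof of (ii).} We translate each wave so that it meets the sphere $\iota(m,\mathbb S^N)$ at $x=0$. If $m_*=\mcj$, we apply Corollary \ref{comp} to the waves of (i) as $m\downarrow\mcj$. This is possible because $\mcj>\mfr$ and $S(m)$ stays bounded. By Lemma \ref{omega}, the limit is quenched or converges to the Chapman--Jouguet state.

If $m_*>\mcj$, it suffices to prove that $m_*\in E$. Take exceptional waves $U_\ell$ with $m_\ell\to m_*$. A subsequence converges to a wave $U$ with $\Phi_\infty\leq S(m_*)$. Suppose that $U$ converges to $U_s(m_*)$.

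Let $\mathcal B\subset\{Y>0,\ T>\Tig\}$ be a small closed ball around $U_s(m_*)$. For $m$ near $m_*$, the only RH state with $r=0$ in $\mathcal B$ is $U_s(m)$. The function $\Phi$ increases strictly along nonconstant solutions, and $\partial\mathcal B$ is compact. So there are $\tau,\theta>0$ such that, for $m$ near $m_*$, the function $\Phi$ gains at least $\theta$ over the length $\tau$ along each solution starting on $\partial\mathcal B$.

Choose $x_0$ such that $U(x_0)$ is interior to $\mathcal B$ and $\Phi(x_0)>S(m_*)-\theta$. For large $\ell$, the point $U_\ell(x_0)$ is interior to $\mathcal B$ and $\Phi_\ell(x_0)>S(m_\ell)-\theta$. Since $\Phi_\ell\leq S(m_\ell)$, the wave $U_\ell$ cannot reach $\partial\mathcal B$ after $x_0$. It then converges to $U_s(m_\ell)$, a contradiction. Hence $U$ is exceptional. \qed

\section{A condition that prevents quenching}

\subsection{Proof of Theorem \ref{crit}, (iii)}

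Suppose that the wave found in (ii) is quenched. We write $U=(X,Z)$ with $X=(v,T,Y)$, and \eqref{ov}--\eqref{oY} as $X'=f(X,Z)$. By Lemma \ref{omega}, the hypothesis of (iii) applies at every $\omega$-limit point $U_0$. By Lemma \ref{spec}(b), the eigenvalues of $D_Xf(U_0)$ have positive real part.

Near $U_0$, the zeros of $f$ therefore form a smooth graph $X=X_0(Z)$. It is given by $Y=Z$, $p=\pi_m(v)$ and $e=\varepsilon_m(v)$. Let $\Theta(Z)$ be its temperature component. Differentiating these relations gives $dp=-m^2\,dv$ and $de=-p\,dv$. Eliminating $dv$, we find
\[
\Big(c_v-\frac{np/v}{m^2-p/v}\Big)\,d\Theta=\eta\cdot dZ\,.
\]
The bracket is positive at frozen-supersonic states.

The $\omega$-limit set is compact and the graphs are locally unique. Hence $\zeta:=X-X_0(Z)$ and $\Theta(Z)$ are well defined along the wave for large $x$, and $\zeta\to0$. By \eqref{oZ} and \eqref{exo}, $\Theta(Z)$ is eventually nondecreasing. Since $\limsup T\leq\Tig$, we get $\Theta(Z)\leq\Tig$, and so $T-\Tig\leq|\zeta|$. The rates are smooth and vanish for $T\leq\Tig$. It follows that
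\[
|Z'|\leq C\,|\zeta|^2\,,\qquad\zeta'=D_Xf(X_0(Z),Z)\,\zeta+O(|\zeta|^2)\,.
\]
In particular $\zeta\neq0$, because the wave is nonconstant.

Choose $x_\ell\to\infty$ such that $|\zeta(x_\ell)|=\max_{x\geq x_\ell}|\zeta(x)|$ and $U(x_\ell)$ converges to some $U_0$. A subsequence of $\zeta(x_\ell+\cdot)/|\zeta(x_\ell)|$ converges locally uniformly to a nonzero bounded solution of $\zeta'=D_Xf(U_0)\,\zeta$ on $[0,\infty[$. This contradicts the location of the eigenvalues. \qed

\subsection{An example}

We check that the hypotheses of Theorem \ref{crit}, including those of (iii), are compatible. Consider ${\rm A}_1\rightleftharpoons{\rm A}_2$ with $Y^-=(1,0)$ and
\[
M_1=M_2=1\,,\quad s_1^0=s_2^0\,,\quad e_1=cT+q\,,\quad e_2=cT\,,\qquad c\geq1\,,\ q>0\,.
\]
The transport coefficients and $K_1$ are arbitrary within (A2) and (A3), and (A4) holds.

At equilibrium, $Y_1=y:=1/(1+\exp z)$ with $z:=q/T$. The equilibrium heat capacity is $\kappa(T)=c+z^2y(1-y)$. We have $\partial_s\hat p>0$, $\bar p(v_-,e_-)>p_-$, and
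\[
\partial_v^2\hat p=\frac{T}{v^3\kappa^3}\,\big(\kappa(\kappa+1)(2\kappa+1)-T\kappa'(T)\big)>0\,,
\]
because $T\kappa'(T)\leq z^3\exp(-z)<2$. With $\upsilon:=v_--v$, the RH states satisfy
\[
c\,v_-(m^2-\mfr^2)\,\upsilon-(c+\tfrac12)\,m^2\upsilon^2=qY_2\,,\qquad c\,(T-T_-)=qY_2+p_-\upsilon+\tfrac12m^2\upsilon^2\,.
\]
For $m=\mfr$ none of them is an equilibrium, so $\mcj>\mfr$. For $m>\mfr$ they have $\upsilon\geq0$, and the equilibria among them have $T\geq T_-+q/(2c)$. If $\Tig-T_->0$ is small, all RH states with $T\leq\Tig$ are close to the fresh state, uniformly for $m\geq\mcj$. They are then frozen-supersonic, and near them $\eta\cdot r=q\,r_2=q\,|r|/\sqrt2$.

\appendix

\section{The equilibrium Rankine--Hugoniot states}\label{app}

The following facts are classical in substance \cite{Weyl,CF}. We prove them in the form used above.

\medskip
\paragraph{\textbf{Small volumes.}} Fix $e^0\in\,]e_{\min},e_-[$. For $e$ in a bounded subset of $[e_-,\infty[$, concavity gives
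\[
\frac1{\bar T(v,e)}\leq\frac{\bar s(v,e)-\bar s(v,e^0)}{e-e^0}\leq C\,(1+|\ln v|)\,.
\]
Hence $g_m(v)\to+\infty$ as $v\to0$, locally uniformly in $m$. If the $e_k$ are analytic, then so is $g_m$, and its zeros are isolated.

\medskip
\paragraph{\textbf{At most two zeros.}} Assume \eqref{W}. Let $g_m(v_1)=0\leq g_m'(v_1)$, and put $s_1:=\phi_m(v_1)$. The function $\psi(v):=\varepsilon_m(v)-\hat e(v,s_1)$ satisfies
\[
\psi(v_1)=\psi'(v_1)=0\leq\psi''(v_1)\,,\qquad\psi'''=\partial_v^2\hat p>0\,.
\]
For $v>v_1$ we thus have $\psi>0$ and $\psi'>0$. The first inequality gives $\phi_m(v)>s_1$. Then $\partial_s\hat p>0$ gives $g_m(v)>\psi'(v)>0$.

So every zero which is not the largest one has $g_m'<0$. The zero following such a zero has $g_m'\geq0$ and is therefore the largest. Hence there are at most two zeros, and if there are two, the smaller one is subsonic.

In the situation of Theorem \ref{shock}, $g_m(v_-)=0<g_m'(v_-)$. Since $g_m>0$ near $0$, there is exactly one further zero. It lies below $v_-$ and is subsonic.

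\medskip
\paragraph{\textbf{Proof of Lemma \ref{geom}.}} Here $g_m(v_-)=\bar p(v_-,e_-)-p_-=:P>0$. As $m\to\infty$, we have $g_m(v_--2P/m^2)\to-P$. Let $]\mcj,\infty[$ be the unbounded component of the open set of those $m>0$ for which $g_m$ takes a negative value on $]0,v_-[$.

For $m>\mcj$ there are exactly two zeros $v_s<v_w<v_-$, and $g_m<0$ precisely between them. Both are continuous in $m$, since $g_m$ changes sign there. The first is subsonic. If $g_m'(v_w)=0$, then $\phi_m'=\phi_m''=0$ at $v_w$, and $g_m''(v_w)=\partial_v^2\hat p>0$. This contradicts the change of sign, so the second zero is supersonic.

If $\mcj>0$, then $g_{\mcj}\geq0$ on $]0,v_-]$. Any limit point of $v_s(m)$ as $m\downarrow\mcj$ is a zero in $]0,v_-[$. It is a minimum point, hence sonic. It is therefore the largest zero, and there is no smaller one, because $g_{\mcj}$ would change sign there. \qed

\end{document}
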